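\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\MCPP}{{\sc MCPP}\xspace}
\newcommand{\DET}{{\sc DET}\xspace}
\newcommand{\TOO}{{\sc TOO}\xspace}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{The Mixed Chinese Postman Problem:\\ Completeness for Pathwidth and Treewidth,\\ and a Tight Bound for Tree-depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Mixed Chinese Postman Problem (MCPP) asks for a cheapest closed walk covering all edges and arcs of a mixed graph. Gutin, Jones and Wahlstr\"om proved that it is W[1]-hard parameterized by pathwidth and fixed-parameter tractable parameterized by tree-depth. We sharpen both results.
First, the unweighted MCPP is XNLP-complete for pathwidth and XALP-complete for treewidth, and hence W[$t$]-hard for every $t$, even on graphs of maximum degree~$4$ with exactly two vertices of odd degree. It is also NP-complete on these graphs, which answers a question of van Bevern {\em et al.} about parameterizing by the number of odd vertices.
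Second, we solve the weighted MCPP on $n$-vertex graphs of tree-depth $k$ with $2^{O(2^k)}n^2$ arithmetic operations, and show that time $2^{o(2^k)}n^{O(1)}$ is impossible, even without weights, unless FPT${}={}$W[1].
\end{abstract}

\section{Introduction}

A \emph{mixed graph} has undirected edges and directed arcs. We refer to both as \emph{links}. Our mixed graphs have no loops and at most one link between two vertices. Degrees and width parameters are those of the underlying undirected graph, and a vertex is \emph{odd} if its degree is odd. Our subject is the following problem.

\begin{quote}
\fbox{~\begin{minipage}{0.88\textwidth}
{\sc Mixed Chinese Postman Problem (MCPP)}

\emph{Instance:} A strongly connected mixed graph $G$ with $n$ vertices and $m\ge1$ links; a weight $w(e)\in\N_0$ for every link $e$.

\emph{Output:} A cheapest closed walk that uses every link and follows arcs only forwards.
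\end{minipage}~}
\end{quote}

We write $\opt(G)$ for the weight of such a walk. The decision version asks whether $\opt(G)\le W$ for a given $W$. In the \emph{unweighted} version all weights are $1$.

\MCPP is polynomial-time solvable if $G$ has no arcs, no edges, or no odd vertices \cite{EJ}, and is NP-hard in general \cite{Pap}. It is fixed-parameter tractable (FPT) in the number of edges \cite{Bevern} and in the number of arcs \cite{GJS}. Van Bevern {\em et al.} \cite{Bevern} asked whether it is FPT in the number of odd vertices, and the question was repeated in \cite{GJS,GJW}. As for structural parameters, the unweighted problem is in XP for treewidth \cite{FLW}. Gutin, Jones and Wahlstr\"om \cite{GJW} showed that it is W[1]-hard for pathwidth and FPT for tree-depth, and their journal version \cite{GJWj} extends the algorithm to arbitrary weights. Faster algorithms for tree-depth now follow from integer programming. On graphs of tree-depth $k$, \MCPP is an integer program with coefficients in $\{-1,0,1\}$ and dual tree-depth at most $k+1$, so it can be solved with $2^{O(k2^k)}n^{1+o(1)}$ arithmetic operations \cite{CEHRW}; see also \cite{EHKKLO}. To our knowledge this is the best dependence on $k$ known so far, and no doubly exponential lower bound was known for \MCPP.

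We strengthen the hardness theorem of \cite{GJW} as follows. The unweighted \MCPP is XNLP-complete for pathwidth and XALP-complete for treewidth, even if the maximum degree is $4$ and exactly two vertices are odd (Theorem~\ref{thm:complete}). The same reduction proves NP-hardness with two odd vertices. So the answer to the question of van Bevern {\em et al.} is negative, and the problem is not even in XP for this parameter, unless P${}={}$NP.

For tree-depth we determine the dependence on the parameter up to a constant factor in the exponent. The weighted problem can be solved with $2^{O(2^k)}n^2$ arithmetic operations (Theorem~\ref{thm:alg}), whereas time $2^{o(2^k)}n^{O(1)}$ for the unweighted problem would imply FPT${}={}$W[1] (Theorem~\ref{thm:lower}). Doubly exponential lower bounds were known for general integer programs of small dual tree-depth \cite{KPW,HKKLL}. They assume the Exponential Time Hypothesis, which recent preprints claim to refute (see \cite{AfterETH}). We do not use that hypothesis. Other running-time lower bounds based on FPT${}\ne{}$W[1] can be found in \cite{Molter}.

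Several ingredients come from earlier work. Our double edges are a variant of the double arcs of \cite{GJW}, as is their simulation by an edge and an arc. Our reductions start from an orientation problem studied in \cite{BCW,BGJPP}, which Bodlaender and Szil\'agyi \cite{BS} showed to be XALP-hard already with weights $1$ and $2$. Producing large numbers by repeated doubling along a path is an idea of Knop, Pilipczuk and Wrochna \cite{KPW}. The induction behind Lemma~\ref{lem:K} follows the decomposition bounds of \cite{GJW,KPW}. Our use of the Steinitz lemma follows Eisenbrand and Weismantel \cite{EW}, and recursive proximity arguments appear in \cite{CEHRW}. The main new points are the parity argument of Lemma~\ref{lem:twoodd}, the reduction without heavy links in Lemma~\ref{lem:tomcpp}, and the recursion of Section~\ref{sec:alg}, whose search radius shrinks from each level to the next.

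Section~\ref{sec:det} introduces an intermediate problem and gives two reductions to it. Section~\ref{sec:red} reduces it to \MCPP and proves the completeness results. Sections~\ref{sec:lower} and~\ref{sec:alg} contain the lower and upper bounds for tree-depth, and Section~\ref{sec:disc} lists some remaining questions. Two routine proofs are given in the Appendix.

\paragraph{Parameterized Complexity.}
A problem with parameter $k$ and input size $N$ is FPT if it can be solved in time $f(k)N^{O(1)}$ for a computable $f$. It is in XNLP if a nondeterministic machine solves it in time $f(k)N^{O(1)}$ and space $f(k)\log N$. It is in XALP if the same holds for a machine with an additional stack, which is not charged to the space bound. Hardness for these classes refers to parameterized reductions that use space $f(k)+O(\log N)$, and it implies W[$t$]-hardness for all $t$ \cite{BGNS,BGJPP}. When the parameter is pathwidth or treewidth, a decomposition is part of the input, as in \cite{BCW}. Logarithms are binary.

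\paragraph{Treewidth, Pathwidth and Tree-depth.}
A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to each node of a tree, so that the ends of every edge share a bag and the nodes whose bags contain a given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one. \emph{Treewidth} is the least possible width, and \emph{pathwidth} is the least width when the tree is a path. A graph is \emph{embedded} in a rooted tree on its vertex set if every edge joins a vertex to one of its ancestors. The root has depth $1$. The \emph{tree-depth} of a connected graph is the least depth of a tree in which it is embedded. A path on $p$ vertices has tree-depth $\lceil\log(p+1)\rceil$.

Call a tree decomposition \emph{tidy} if its tree is rooted, every node has at most two children, and each edge of the graph is assigned its own node, whose bag contains both ends of the edge. We then order the edges by the preorder of their nodes. Any decomposition can be made tidy by duplicating bags. This operation, like all our later operations on decompositions, turns path decompositions into path decompositions.

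\begin{lemma}\label{lem:width}
{\rm (a)} Let $t_1,\dots,t_p$ be distinct nodes of a tidy decomposition, listed in preorder, and let $P_i$ be the path from $t_i$ to $t_{i+1}$. Then each node lies on at most six of the paths $P_i$.

{\rm (b)} Suppose we add disjoint paths of new vertices to a graph, and join each path only to vertices of a single bag. Then the decomposition can be extended to the new graph, increasing its width by at most $2$.
\end{lemma}
\begin{proof}
(a) The nodes below a tree edge are consecutive in preorder, so this edge lies on at most two of the paths. Each node meets at most three tree edges.
(b) For each new path, insert a sequence of copies of its bag next to that bag, and add consecutive pairs of path vertices to the copies. \qed
\end{proof}

\paragraph{Walks as Circulations.}
Order the ends of each link $e$ as $(u,v)$, following its direction if it is an arc, and let $\chi_e=\mathbf 1_u-\mathbf 1_v$. The cheapest way to cover $e$ with net flow $x\in\Z$ from $u$ to $v$ costs
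\[
f_e(x)=\begin{cases}
\infty & \text{if $e$ is an arc and $x\le0$},\\
2w(e) & \text{if $e$ is an edge and $x=0$},\\
w(e)|x| & \text{otherwise.}
\end{cases}
\]
Since $G$ is connected, Euler's theorem gives
\begin{equation}\label{eq:circ}
\opt(G)=\min\Big\{\sum_e f_e(x_e)\ :\ x_e\in\Z,\ \sum_e x_e\chi_e=0\Big\}.
\end{equation}
Every link lies on a closed walk that uses no link more than twice. Combining $m$ such walks shows that $\opt(G)\le 2m\sum_e w(e)$.

\section{Double-Edge Transportation Problem}\label{sec:det}

Both of our lower bounds pass through the following problem.

\begin{quote}
\fbox{~\begin{minipage}{0.88\textwidth}
{\sc Double-Edge Transportation (DET)}

\emph{Instance:} A connected simple bipartite graph $B$ with sides $S$ and $T$, each edge marked \emph{single} or \emph{double}; demands $d:S\cup T\to\N_0$, in unary, with $\sum_{s\in S}d(s)=\sum_{t\in T}d(t)>0$.

\emph{Question:} Is there $x:E(B)\to\N_0$ such that $x(e)\in\{0,2\}$ for every double edge $e$, and $\sum_{e\ni v}x(e)=d(v)$ for every vertex $v$?
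\end{minipage}~}
\end{quote}

We reduce from {\sc Target Outdegree Orientation (TOO)}. An instance is a loopless multigraph $H$ with positive integer edge weights $\omega(e)$ and targets $\rho(v)\in\N_0$, all in unary. The task is to \emph{give} each edge to one of its ends so that the \emph{load} of every vertex $v$, the total weight given to it, equals $\rho(v)$. Let $\omega(H)$ be the total edge weight. After discarding trivial cases, we may assume that $H$ has no isolated vertices and that $\sum_v\rho(v)=\omega(H)>0$.

\begin{theorem}[\cite{BCW,BGJPP,JKMS}]\label{thm:too}
\TOO is XNLP-hard parameterized by pathwidth and XALP-hard parameterized by treewidth. On complete bipartite graphs $K_{k,p}$ it is NP-hard, and W[1]-hard parameterized by $k$.
\end{theorem}

The first statement is from \cite{BCW} and \cite[Corollary 17]{BGJPP}; see also \cite[Section 6.2]{BS}. The second follows, as in \cite{BCW}, from {\sc Unary Bin Packing}, which is NP-hard, and W[1]-hard in the number $k$ of bins \cite{JKMS}. Add items of size $1$ until the bins must be filled exactly. Join each item of size $a$ to all $k$ bins by edges of weight $a$ and give it target $(k-1)a$. The target of a bin is its capacity.

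\subsection{Hardness of \DET with Two Odd Demands}

If only two demands are odd, then the edges with odd values contain a path between these two vertices. We make this path visit the edges of $H$ in turn and orient each of them.

\begin{lemma}\label{lem:twoodd}
Given an instance of \TOO with a tree (path) decomposition of width $k$, we can construct in logarithmic space an equivalent instance of \DET with exactly two odd demands, and a tree (path) decomposition of it of width at most $k+11$.
\end{lemma}
\begin{proof}
Make the decomposition tidy. Let $e_1,\dots,e_q$ be the edges of $H$ in order, and $t_1,\dots,t_q$ their nodes. We build $B$ as follows.
\begin{itemize}
\item Put every $v\in V(H)$ in $T$, with demand $2\rho(v)$. Put a new vertex $r$ in $S$, with demand $2\omega(H)$.
\item Add vertices $c_0,\dots,c_q$, alternately to $S$ and $T$. Give $c_0$ and $c_q$ demand $1$, and the others demand $2$.
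\item For each $i$ and each end $v$ of $e_i$, add a path $Q_{i,v}$ of single edges from $c_{i-1}$ to $c_i$ with $2\omega(e_i)$ inner vertices, each of demand $2$. Half of them lie in $S$; join these to $v$ by double edges. Join the other half to $r$ by double edges.
\end{itemize}
The graph is simple, bipartite and connected, and the two sides have equal total demand. Only $c_0$ and $c_q$ have odd demand.

Suppose the \TOO instance has a solution, in which $e_i=uv$ is given to $v$. Set $x=1$ on the edges of $Q_{i,u}$ and $x=2$ on the double edges that meet $Q_{i,v}$. Do this for every $i$, and set $x=0$ elsewhere. This meets the demands of all inner vertices and all $c_i$. The edge $e_i$ contributes $2\omega(e_i)$ to each of $v$ and $r$, so the other demands are met too.

Conversely, let $x$ solve the \DET instance. Inner vertices have even demand and double edges have even values, so the parity of $x$ is constant along each path $Q_{i,v}$. Call the path odd or even accordingly. As $d(c_0)=1$, exactly one of the two paths for $e_1$ is odd. As $d(c_1),\dots,d(c_{q-1})$ are even, the same follows for every $e_i$ by induction. Give $e_i$ to the end $v$ for which $Q_{i,v}$ is even.

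An inner vertex of an odd path receives at least $2$ from the path, so its double edge has value $0$. Hence the demand $2\rho(v)$ of $v$ is supplied by the even paths $Q_{i,v}$ alone, each contributing at most $2\omega(e_i)$. Thus the load of $v$ is at least $\rho(v)$. Loads and targets both sum to $\omega(H)$, so equality holds for every $v$.

For the width, add $r$, $c_0$ and $c_q$ to all bags. For $1\le i<q$, add $c_i$ to the bags on the path from $t_i$ to $t_{i+1}$. By Lemma~\ref{lem:width}(a), each bag grows by at most $9$. The bag of $t_i$ now contains $c_{i-1}$, $c_i$, $r$ and both ends of $e_i$, so Lemma~\ref{lem:width}(b) accommodates the inner vertices. The construction needs only a constant number of counters and traversals of a tree, so it runs in logarithmic space. \qed
\end{proof}

\subsection{Hardness of \DET with Small Tree-depth}

The second reduction simulates an edge of weight $\omega$ at a cost of only $\log\log\omega+O(1)$ in tree-depth.

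\begin{lemma}\label{lem:loglog}
Let $L\ge1$. Suppose we are given an instance of \TOO with weights at most $2^L$, whose graph $H$ is embedded in a tree of depth $k$. In time polynomial in its size and in $2^L$, we can construct an equivalent instance of \DET of tree-depth at most $k+\lceil\log(2L+3)\rceil+3$.
\end{lemma}
\begin{proof}
We first build an equivalent instance $H'$ of \TOO with weights $1$ and $2$. Keep the vertices of $H$ and their targets, delete its edges, and add a vertex $g$ with target $\sum_{e\in E(H)}(2^{L+1}-1-\omega(e))$. For each edge $e$ of $H$ and each end $v$ of $e$, add an \emph{amplifier} consisting of:
\begin{itemize}
\item vertices $a_0,\dots,a_L$, where $a_j$ has target $2^j$;
\item for $0\le j<L$, a set of $2^j$ \emph{doublers} of level $j$, each with target $2$, joined to $a_j$ and to $g$ by edges of weight $1$ and to $a_{j+1}$ by an edge of weight $2$;
\item $\omega(e)$ edges from $a_L$ to $v$ and $2^L-\omega(e)$ edges from $a_L$ to $g$, all of weight $1$.
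\end{itemize}
Join the vertices $a_0$ of the two amplifiers of $e$ by an edge of weight $1$, the \emph{switch} of $e$. The \emph{lower} edge of $a_0$ is the switch, and for $j\ge1$ the lower edges of $a_j$ are its edges of weight $2$. All other edges at $a_j$ are \emph{upper}. The lower edges of $a_j$ have total weight $2^j$, and so do its upper edges.

Once the switch has been given to one of its ends, there is exactly one way to meet the targets inside an amplifier.

{\bf Active amplifier: the switch is given to $a_0$.} If $a_j$ gets all its lower edges, then it gets no upper edge. For $j<L$, each doubler of level $j$ then gets its edge to $a_j$, so it must get its edge to $g$ and not its edge to $a_{j+1}$. Thus $a_{j+1}$ gets all its lower edges. By induction $a_L$ gets no upper edge. The amplifier adds $\omega(e)$ to the load of $v$ and $2^L-\omega(e)$ to the load of $g$.

{\bf Passive amplifier: the switch is not given to $a_0$.} If $a_j$ gets no lower edge, then it gets all its upper edges. For $j<L$, each doubler of level $j$ must then get its edge to $a_{j+1}$ and leave its other edge to $g$. Thus $a_{j+1}$ gets no lower edge. By induction $a_L$ gets all its upper edges. The amplifier adds nothing to the load of $v$, and $\sum_{j<L}2^j=2^L-1$ to the load of $g$.

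Exactly one amplifier of each edge $e$ is active. So $g$ meets its target for every setting of the switches, and activating the amplifier at $v$ has the same effect on $V(H)$ as giving $e$ to $v$. Hence $H'$ is equivalent to $H$, and its targets also sum to its total weight. Moreover $H'$ is connected, as every amplifier is adjacent to $g$.

Now let $T=V(H')$, with the targets as demands, and $S=E(H')$, with the weights as demands. Join each $e\in S$ to its two ends, by single edges if its weight is $1$ and by double edges if its weight is $2$. In any solution of this \DET instance, each $e\in S$ sends its whole demand to one of its ends. So it is equivalent to $H'$.

To embed it, take $g$ as the root and hang the tree for $H$ below it. For each edge $e=uv$ of $H$, list the vertices $a_L,\dots,a_0$ of one amplifier followed by $a_0,\dots,a_L$ of the other. Embed the path through these $2L+2$ vertices in a tree of depth $\lceil\log(2L+3)\rceil$, and hang this tree below the deeper of $u$ and $v$. Hang each doubler of level $j$ below the deeper of $a_j$ and $a_{j+1}$. Finally, hang each vertex of $S$ below the deeper of its two neighbours. The depth is as claimed. \qed
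\end{proof}

\section{Reducing \DET to \MCPP}\label{sec:red}

The reduction of \cite{GJW} prevents a link from being reused by making it heavy, and then replaces heavy links by long paths. Long paths would undo the saving in Lemma~\ref{lem:loglog}. We use a counting argument instead, which needs only paths of length two.

\begin{lemma}\label{lem:tomcpp}
Given an instance $(B,d)$ of \DET, we can construct in logarithmic space an unweighted instance $G$ of \MCPP and an integer $W$ such that $\opt(G)\le W$ if and only if $(B,d)$ has a solution. The odd vertices of $G$ are the vertices of $B$ with odd demand. The tree-depth of $G$ exceeds that of $B$ by at most $3$, and a tree (path) decomposition of $B$ of width $k$ can be turned, in logarithmic space, into one of $G$ of width at most $k+3$.
\end{lemma}
\begin{proof}
A \emph{detour} from $u$ to $v$ is a directed path of length two from $u$ to $v$ through a new vertex. Start with $S\cup T$ and a new vertex $h$. Below, $s\in S$ and $t\in T$.

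{\bf For a single edge $e=st$:} add an arc $a_e$ from $s$ to $t$ and a detour from $t$ to $s$.

{\bf For a double edge $e=st$:} add a vertex $z$, an edge between $s$ and $z$, an arc $a_e$ from $z$ to $t$, a detour from $s$ to $z$, and a detour from $t$ to $z$.

{\bf For the demands:} add $d(s)$ detours from $h$ to each $s$, and $d(t)$ detours from each $t$ to $h$.

Each edge gadget is strongly connected, $B$ is connected, and $h$ has both incoming and outgoing detours. So $G$ is strongly connected. A vertex $v$ of $B$ has degree $2\deg_B(v)+d(v)$ in $G$, and all other vertices have even degree. After deleting $h$, the new vertices form paths with at most three vertices, each attached to a single vertex of $B$ or to the ends of one edge of $B$. Lemma~\ref{lem:width}(b) gives the bound on the width. For tree-depth, put $h$ above the root and hang each of these paths, with depth at most $2$, below its deepest neighbour.

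No link has both ends in $T$, no edge of $G$ meets $T$, and the arcs entering $T$ are exactly the arcs $a_e$. A closed walk enters $T$ as often as it leaves $T$. Its length is therefore the number of its steps on links disjoint from $T$, plus twice the number of its steps on arcs leaving $T$. Let $W$ be the number of links disjoint from $T$ plus twice the number of arcs leaving $T$. A closed walk covering $G$ has length at least $W$, with equality if and only if every link other than the arcs $a_e$ is used exactly once.

Consider any choice of traversals in which these links are used exactly once, and each $a_e$ is used $1+x(e)$ times, with $x(e)\ge0$. In the gadget of a double edge, $z$ is entered by two detours. So $z$ is balanced if and only if either $x(e)=2$ and the edge is traversed towards $z$, or $x(e)=0$ and it is traversed away from $z$. When this holds, the gadget of every edge $e=st$ carries net flow $x(e)$ from $s$ to $t$. The vertex $h$ is balanced because the two sides have equal demand. A vertex $v$ of $B$ is balanced if and only if $\sum_{e\ni v}x(e)=d(v)$. By Euler's theorem, a covering closed walk of length $W$ exists if and only if $(B,d)$ has a solution. \qed
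\end{proof}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:degree}
Given an unweighted instance $(G,W)$ of \MCPP with a tree (path) decomposition of width $k$, we can construct in logarithmic space an equivalent unweighted instance with maximum degree at most $4$ and the same number of odd vertices, and a tree (path) decomposition of it of width at most $16k+17$.
\end{lemma}

\begin{lemma}\label{lem:member}
The unweighted \MCPP is in NP, in XNLP when parameterized by pathwidth, and in XALP when parameterized by treewidth.
\end{lemma}

Apply Lemmas~\ref{lem:twoodd}, \ref{lem:tomcpp} and~\ref{lem:degree}, in this order, to the hard instances of Theorem~\ref{thm:too}. For NP-hardness, start from a decomposition with a single bag. Together with Lemma~\ref{lem:member}, this proves our first main result.

\begin{theorem}\label{thm:complete}
The unweighted \MCPP is NP-complete, XNLP-complete parameterized by pathwidth, and XALP-complete parameterized by treewidth. All three statements hold for graphs of maximum degree $4$ with exactly two odd vertices.
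\end{theorem}

\section{A Lower Bound for Tree-depth}\label{sec:lower}

As is usual in parameterized complexity, we read $o(2^t)$ effectively: it denotes a function bounded by $2^t/\iota(t)$ for large $t$, where $\iota\ge1$ is computable, nondecreasing and unbounded.

\begin{theorem}\label{thm:lower}
If the unweighted \MCPP can be solved in time $2^{o(2^t)}n^{O(1)}$, where $t$ is the tree-depth of the input graph, then {\rm FPT${}={}$W[1]}.
\end{theorem}
\begin{proof}
Take an instance of \TOO on $K_{k,p}$ of size $N\ge2$, and let $L=\lceil\log N\rceil$. Its weights are at most $2^L$, and its graph is embedded in a tree of depth $k+1$. Lemmas~\ref{lem:loglog} and~\ref{lem:tomcpp} produce, in time $N^{O(1)}$, an equivalent unweighted instance of \MCPP of tree-depth $t\le k+7+\lceil\log(2L+3)\rceil$. Hence
\[
2^t\le 2^{k+8}(2L+3)\le 2^{k+11}L .
\]
The assumed algorithm solves it in time $2^{2^t/\iota(t)}N^{O(1)}$. Let $t_0(k)$ be the least integer with $\iota(t_0(k))\ge2^{k+11}$; this is a computable function of $k$. If $t\ge t_0(k)$, then the running time is at most $2^LN^{O(1)}=N^{O(1)}$. Otherwise it is at most $2^{2^{t_0(k)}}N^{O(1)}$. In both cases the exponent of $N$ is independent of $k$. So we have an FPT algorithm for a problem that is W[1]-hard by Theorem~\ref{thm:too}. \qed
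\end{proof}

If $\iota$ is not computable, the same proof solves every problem in W[1] in time $f(k)N^{O(1)}$, for a function $f$ that need not be computable.

\section{Positive Result: A Matching Algorithm for Tree-depth}\label{sec:alg}

Let $G$ be weighted and have tree-depth $k\ge2$. An embedding in a tree of depth $k$ can be found in time $2^{O(k^2)}n$ \cite{RRSS}. Note that $m\le kn$.

Ordinary dynamic programming tracks imbalances as large as $2^{\Theta(2^k)}$ at up to $k$ vertices, which costs $2^{O(k2^k)}$. We instead keep an optimal solution of every subproblem and change its boundary conditions one unit at a time. At depth $j$, such a change will require a search in dimension $j$ whose radius is only about $2^{O(j2^{k-j})}$. The product of these search spaces over all depths is $2^{O(2^k)}$.

\subsection{Subproblems and Their Sensitivity}

Extend the tree by attaching each link as a new leaf below the deeper of its ends. The \emph{nodes} of the extended tree are the vertices and links of $G$, and its leaves are exactly the links. Let $U_t$ be the set of proper ancestors of a node $t$. For a vertex $v$, let $C_v$ be its set of children and $U_v^+=U_v\cup\{v\}$. If $v$ has depth $j$, then $|U_v^+|=j$, and $U_c=U_v^+$ for all $c\in C_v$.

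Let $M=1+2m\sum_ew(e)$, so that $M>\opt(G)$. Define $\varphi_t:\Z^{U_t}\to\N_0$, for links $e$ and vertices $v$, by
\begin{align*}
\varphi_e(y)&=\min_{x\in\Z}\big(f_e(x)+M\|y-x\chi_e\|_1\big),\\
\varphi_v(b)&=\min\Big\{\sum_{c\in C_v}\varphi_c(y_c)\ :\ \sum_{c\in C_v}y_c=(b,0)\Big\}.
\end{align*}
Here $(b,0)$ extends $b$ by a zero in coordinate $v$. The penalty term makes all these functions finite. For $e=(u,v)$, the first minimum is attained at one of $-1,0,1,y(u),-y(v)$, since the expression has no other breakpoints. So $\varphi_e$ can be evaluated with $O(k)$ operations.

We use the Steinitz lemma in the following form \cite{GS}: vectors in $\mathbb R^j$ that have norm at most $K$ and sum to zero can be ordered so that all partial sums have norm at most $jK$. The next lemma is a standard consequence (cf.~\cite{EW}).

\begin{lemma}\label{lem:zerosum}
A finite family of vectors in $\Z^j$ that have $\ell_\infty$-norm at most $K$ and sum to zero can be partitioned into groups of size at most $(2jK+1)^j$, each summing to zero.
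\end{lemma}
\begin{proof}
Order the vectors as in the Steinitz lemma, and let $p=(2jK+1)^j$. If there are more than $p$ vectors, then two of the first $p+1$ partial sums coincide. Remove the vectors between them as one group, and repeat. \qed
\end{proof}

Call $\varphi:\Z^U\to\N_0\cup\{\infty\}$ \emph{$K$-splittable} if, whenever $\varphi(a)$ and $\varphi(b)$ are finite, there are integer vectors $g_1,\dots,g_p$ of $\ell_\infty$-norm at most $K$, called \emph{pieces}, that sum to $b-a$ and satisfy
\begin{equation}\label{eq:split}
\varphi(a+g_I)+\varphi(b-g_I)\le\varphi(a)+\varphi(b)\qquad\text{for all }I\subseteq\{1,\dots,p\},
\end{equation}
where $g_I=\sum_{i\in I}g_i$. This abstracts the familiar behaviour of separable convex functions along Graver decompositions \cite{EHKKLO}.

\begin{lemma}\label{lem:K}
Let $K_j=2^{3\cdot2^{k-j}-2}$. If $v$ is a vertex of depth $j$ and $c\in C_v$, then $\varphi_c$ is $K_j$-splittable.
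\end{lemma}
\begin{proof}
We begin with two closure properties.

(i) If $\psi_1,\dots,\psi_q$ are $K$-splittable, then so is their infimal convolution $\psi(b)=\min\{\sum_i\psi_i(b_i):\sum_ib_i=b\}$. Indeed, choose minimizers $(a_i)$ for $a$ and $(b_i)$ for $b$, and take all the pieces of all the pairs $(a_i,b_i)$. Summing (\ref{eq:split}) over $i$ gives (\ref{eq:split}) for $\psi$.

(ii) If $\psi$ is $K$-splittable, with $K\ge1$, then $b\mapsto\psi(b,0)$ is $4K^2$-splittable. Indeed, the last coordinates of the pieces for $(a,0)$ and $(b,0)$ sum to zero. By Lemma~\ref{lem:zerosum} in dimension one, the pieces fall into groups of size at most $2K+1\le 4K$ whose last coordinates sum to zero. Take the sums of the groups as the new pieces.

Next we show that $f_e$ is $2$-splittable. By symmetry let $a<b$. If $a\ge0$ or $b\le0$, then $f_e$ is convex on the integers from $a$ to $b$, and $b-a$ pieces equal to $1$ will do. Otherwise $a<0<b$ and $e$ is an edge. Take one piece equal to $2$ and $b-a-2$ pieces equal to $1$. Complementing $I$ swaps the two terms on the left of (\ref{eq:split}), so we may assume that $I$ consists of $i$ pieces equal to $1$. Write $i=i_1+i_2$ with $0\le i_1\le|a|-1$ and $0\le i_2\le b-1$. We have $f_e(p-q)\le w(e)(p+q)$ for all $p,q\in\N_0$ with $p+q\ge1$. Therefore
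\[
f_e(a+i)+f_e(b-i)\le w(e)(i_2+|a|-i_1)+w(e)(b-i_2+i_1)=f_e(a)+f_e(b).
\]

The function $M\|\cdot\|_1$ is $1$-splittable, by convexity in each coordinate. The function $\varphi_e$ is its infimal convolution with the function that equals $f_e(x)$ at $x\chi_e$ and is infinite elsewhere. By (i), $\varphi_e$ is $2$-splittable. As $K_j\ge2$, this proves the lemma when $c$ is a link, and in particular when $j=k$. When $c$ is a vertex, the lemma follows by downward induction on $j$ from (i), (ii) and $4K_{j+1}^2=K_j$. \qed
\end{proof}

Let $v$ be a vertex. A \emph{family} at $v$ is a tuple $y=(y_c)_{c\in C_v}$ of vectors in $\Z^{U_v^+}$. Its \emph{cost} is $\Phi(y)=\sum_c\varphi_c(y_c)$. For $X\subseteq U_v^+$, its \emph{$X$-sum} is the restriction of $\sum_cy_c$ to $X$. The family is \emph{$X$-optimal} if no family with the same $X$-sum is cheaper. Put
\[
R_j=K_j(2jK_j+1)^j .
\]

\begin{lemma}\label{lem:sens}
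Let $v$ have depth $j$, let $y$ be an $X$-optimal family at $v$ with $X$-sum $s$, and let $\varepsilon\in\Z^X$ be a unit vector or its negative. Then some $X$-optimal family $y'$ with $X$-sum $s+\varepsilon$ satisfies $\sum_c\|y'_c-y_c\|_\infty\le R_j$.
\end{lemma}
\begin{proof}
Let $y^*$ be any $X$-optimal family with $X$-sum $s+\varepsilon$. By Lemma~\ref{lem:K}, split each difference $y_c^*-y_c$ into pieces of norm at most $K_j$. The restrictions of all these pieces to $X$, together with the extra vector $-\varepsilon$, sum to zero. Apply Lemma~\ref{lem:zerosum}, and let $J$ be the set of pieces in the group of the extra vector. Then $|J|\le(2jK_j+1)^j$, and the pieces in $J$ sum to $\varepsilon$ on $X$.

Let $\delta_c$ be the sum of the pieces in $J$ that belong to $c$. Put $y'_c=y_c+\delta_c$ and $y''_c=y^*_c-\delta_c$. These families have $X$-sums $s+\varepsilon$ and $s$, respectively. By (\ref{eq:split}) we have $\Phi(y')+\Phi(y'')\le\Phi(y)+\Phi(y^*)$. Since $y$ is $X$-optimal, $\Phi(y'')\ge\Phi(y)$. Hence $\Phi(y')\le\Phi(y^*)$, and $y'$ is $X$-optimal. Finally, $\sum_c\|\delta_c\|_\infty\le K_j|J|\le R_j$. \qed
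\end{proof}

\subsection{The Algorithm}

A \emph{state} of a node $t$ assigns a vector $y_s\in\Z^{U_s}$ to every node $s$ of the subtree rooted at $t$, so that $\sum_{c\in C_v}y_c=(y_v,0)$ for every vertex $v$ of this subtree. Its \emph{boundary} is $y_t$, and its \emph{cost} is the sum of $\varphi_e(y_e)$ over the links of the subtree. By induction, $\varphi_t(b)$ is the least cost of a state with boundary $b$. A state that attains this value is \emph{optimal}. A state of a vertex $v$ is optimal if and only if the states of its children are optimal and their boundaries form a $U_v^+$-optimal family.

\begin{theorem}\label{thm:alg}
On graphs of tree-depth $k$, the weighted \MCPP can be solved with $2^{O(2^k)}n^2$ arithmetic operations on integers of $O(2^k+\log n+\log M)$ bits. The solution is output as the number of traversals of each link in each direction.
\end{theorem}
\begin{proof}
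We describe three procedures. Throughout, $\varepsilon$ is a unit vector or its negative, and $v$ is a vertex of depth $j$.

\medskip\noindent
{\bf Move$(t,\varepsilon)$} turns an optimal state of $t$ with boundary $b$ into an optimal state with boundary $b+\varepsilon$. If $t$ is a link, it adds $\varepsilon$ to $y_t$ and evaluates $\varphi_t$. If $t$ is a vertex, it calls Step$(t,U_t^+,(\varepsilon,0))$.

\medskip\noindent
{\bf Step$(v,X,\varepsilon)$} receives optimal states of the children of $v$ whose boundaries $y_c$ form an $X$-optimal family. It returns states with the same properties, whose $X$-sum has increased by $\varepsilon$.

Let $D=\{\delta\in\Z^{U_v^+}:\|\delta\|_\infty\le R_j\}$. For each child $c$ and each $\delta\in D$, copy the state of $c$ and apply Move to it at most $jR_j$ times, to obtain an optimal state with boundary $y_c+\delta$. This gives all the values $\varphi_c(y_c+\delta)$. Now order the children, and choose $\delta_c\in D$ to minimize $\sum_c\varphi_c(y_c+\delta_c)$, subject to two conditions: all prefix sums of the $\delta_c$ lie in $D$, and their total equals $\varepsilon$ on $X$. Dynamic programming over the prefix sums does this with $O(j|D|^2)$ operations per child. Return the states with boundaries $y_c+\delta_c$. The family of Lemma~\ref{lem:sens} is among the candidates, so the result is $X$-optimal. The correctness of Move and Step follows by induction from the leaves.

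\medskip\noindent
{\bf Start$(t)$} returns a state of $t$ of least cost over all boundaries. For a link $e$ it returns $y_e=\chi_e$, whose cost $w(e)$ is the minimum of $f_e$. For a vertex $v$ it first calls Start on all children. Their boundaries minimize $\Phi$ without any constraint, so they form a $\{v\}$-optimal family. Let $\sigma$ be its $\{v\}$-sum. Call Step$(v,\{v\},\pm1)$ exactly $|\sigma|$ times to bring this sum to zero. The resulting family is cheapest among those with $\{v\}$-sum zero, so it defines a state of $v$ of least cost.

\medskip\noindent
{\bf Correctness.} We run Start on the root. The links below a vertex $v$ are exactly those with $v\in U_e$. So the states of the root correspond to the choices of vectors $y_e$, padded with zeros, that satisfy $\sum_ey_e=0$. By (\ref{eq:circ}), one of them has cost at most $\opt(G)<M$. The returned state therefore pays no penalty. That is, $y_e=x_e\chi_e$ and $\varphi_e(y_e)=f_e(x_e)$ for some integers $x_e$. These form an optimal solution of (\ref{eq:circ}).

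\medskip\noindent
{\bf Running time.} Let $m_t$ be the number of links in the subtree of $t$. A state of $t$ consists of $O(k^2m_t)$ numbers. Put $Q_j=\gamma k^2(2R_j+1)^{2j}$ for a large constant $\gamma$, and $\Pi=\prod_{j=1}^kQ_j$. Since $\log R_j=O(j(2^{k-j}+\log k))$, we have
\[
\log\Pi=O\Big(\sum_{j=1}^kj^2\,(2^{k-j}+\log k)\Big)=O(2^k).
\]
A call of Step at depth $j$ makes at most $jR_j|D|$ calls of Move on each child $c$, and spends $O(k^2m_c|D|^2)$ further operations on that child. So if Move costs at most $Am_c$ on each child $c$, where $A\ge1$, then Step costs at most $Q_jAm_v$. On a link, Move costs $O(k)$. By induction, each call of Step at $v$ costs $O(k\Pi m_v)$.

Let $\beta_t$ be the $\ell_\infty$-norm of the boundary returned by Start$(t)$. Then $\beta_e=1$ for links, and at a vertex $v$ we have $|\sigma|\le\sum_{c\in C_v}\beta_c$. Each call of Step changes the sum of the children's boundaries by a vector of $D$, so $\beta_v\le(1+R_j)\sum_{c\in C_v}\beta_c$. By induction $\beta_t\le\Pi m_t$ for all $t$, and hence $|\sigma|\le\Pi m_v$. As $\sum_vm_v\le km$, the total number of operations is
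\[
O\Big(k\Pi^2\sum_vm_v^2\Big)=O(k^2\Pi^2m^2)=2^{O(2^k)}n^2 .
\]
The vector of a link changes by one unit at a time, so its entries are bounded by the number of operations. The bound on the size of the integers follows. \qed
\end{proof}

\section{Discussion}\label{sec:disc}

We have placed the unweighted \MCPP exactly for pathwidth and treewidth. Neither restriction in Theorem~\ref{thm:complete} can be tightened, unless the classes involved collapse. The number of odd vertices is always even, and the case of none is polynomial \cite{EJ}. A connected graph of maximum degree $3$ with two odd vertices has at most $n+1$ links, so a circulation is determined by its values on at most two links, and these can be enumerated.

For tree-depth, our results locate a threshold at $\log\log n$. Theorem~\ref{thm:alg} gives polynomial time on graphs of tree-depth at most $\log\log n+c$, for every constant $c$. The graphs in the proof of Theorem~\ref{thm:lower} have at least $2^L$ vertices, and hence tree-depth at most $\log\log n+k+11$. So the problem is W[1]-hard parameterized by $c$.

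We leave two questions open. Our reductions do not preserve planarity: is \MCPP NP-hard on planar graphs with two odd vertices? And can the dependence $2^{O(2^k)}$ be combined with the almost linear dependence on $n$ achieved in \cite{CEHRW}?

\appendix
\section{Omitted proofs from Section~\ref{sec:red}}

\begin{proof}[of Lemma~\ref{lem:degree}]
Make the decomposition tidy. Replace each vertex $v$, of degree $\delta$, by a directed cycle $v_1\dots v_rv_1$ with $r=\lceil\delta/2\rceil+2$. Attach the $i$-th link at $v$, in the order given by the decomposition, to $v_{\lceil i/2\rceil}$. Then replace each original link by a path of length $\ell=4m^2(m+2)$, directed for an arc and undirected for an edge. The resulting graph $G'$ is simple and strongly connected. All its degrees are $2$ or $4$, except for one vertex of degree $3$ on the cycle of each odd vertex of $G$.

A circulation on $G'$ is constant along each of the paths, and these constants form a circulation on $G$. By (\ref{eq:circ}), $\opt(G')\ge\ell\cdot\opt(G)$. Conversely, follow an optimal walk of $G$ in $G'$. At each of its $\opt(G)\le2m^2$ visits to a vertex, go once around the cycle of that vertex and then continue along the cycle to the next link. This takes fewer than $2(m+2)$ steps per visit, so $\opt(G')<\ell\cdot\opt(G)+\ell$. Hence $\opt(G)\le W$ if and only if $\opt(G')\le\ell(W+1)-1$.

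It remains to decompose $G'$. For a vertex $v$ as above, let $t_1,\dots,t_\delta$ be the nodes of its links, and let $P_i$ be the path from $t_i$ to $t_{i+1}$. All bags on $P_i$ contain $v$. Replace $v$ by $v_1,v_{r-2},v_{r-1},v_r$ in every bag that contains it, and add $v_{\lceil i/2\rceil}$ and $v_{\lceil(i+1)/2\rceil}$ to the bags on $P_i$.

For $1<j<r-2$, the vertex $v_j$ occurs exactly on $P_{2j-2}\cup P_{2j-1}\cup P_{2j}$, which is connected. For $j<r-2$, the arc $v_jv_{j+1}$ is covered on $P_{2j}$. The other three arcs of the cycle are covered by every bag that contained $v$. The bag of each original link contains both of its new ends. By Lemma~\ref{lem:width}(a), each vertex of a bag is replaced by at most $4+12=16$ vertices. By Lemma~\ref{lem:width}(b), the paths of length $\ell$ add at most $2$ to the width, giving $16k+17$ in total. The construction uses only counters and tree traversals, so it runs in logarithmic space. \qed
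\end{proof}

\begin{proof}[of Lemma~\ref{lem:member}]
An optimal solution of (\ref{eq:circ}) has $\sum_e|x_e|\le\opt(G)\le2m^2$. This gives membership in NP.

Given a decomposition of width $k$, make it tidy and process its nodes in postorder. At the node of a link $e$, guess $x_e$ with $|x_e|\le2m^2$, and reject if $f_e(x_e)=\infty$. The \emph{record} of a node stores the total cost of the links in its subtree, and the imbalance these links create at each vertex of its bag. It takes $O(k\log n)$ bits and is computed by addition from the records of the children and the guess at the node. At the topmost node containing a vertex, reject unless the imbalance of that vertex is zero. At the root, accept if the cost is at most $W$.

This nondeterministic algorithm runs in polynomial time. On a path decomposition it keeps a constant number of records, so the problem is in XNLP. On a tree decomposition it leaves the record of a first child on the stack while it processes the second child, so the problem is in XALP. \qed
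\end{proof}

\end{document}
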